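\documentclass[aps,prd,reprint,nofootinbib,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{From polarization observables to a matching-independent
scalar--spin-two phase in near-threshold \(J/\psi\) production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near-threshold \(J/\psi\) photoproduction receives scalar and spin-two
contributions from the QCD energy-momentum tensor.  A recent analysis
concluded that their relative phase can be obtained only with
process-specific helicity amplitudes, and that coupled-channel rescattering
can change it.  We determine what is measurable when the local production
matching is unknown.  The phase between the trace and traceless operators is
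not an observable, since it can be varied at fixed amplitude.  The complex
ratio \(\eta\) of the \(t\)-channel spin-zero and spin-two amplitudes is
observable.  At every noncollinear kinematic point an arbitrary \(S\)-wave
rescattering amplitude can be removed algebraically.  Complete polarization
data at two energies and one \(t\) then give \(\eta\) in closed form, without
input on matching coefficients, form factors or coupled-channel dynamics.  If
rescattering is a common factor and the quark and gluon tensors share one spin
structure, the transverse target asymmetry is proportional to
\(\mathrm{Im}\,\eta\).  If both helicity-changing couplings are also nonzero,
an unpolarized target at one energy generically suffices.
\end{abstract}

\maketitle

\section{Introduction}

A heavy quarkonium is small on hadronic scales, and its interaction with a
nucleon can be expanded in local gluonic operators~\cite{Peskin,LMS}.  The
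leading terms are a scalar, related to the trace anomaly, and the traceless
part of the energy-momentum tensor (EMT).  Near-threshold $J/\psi$
photoproduction has accordingly been proposed as a probe of the nucleon mass
and gravitational form factors (GFFs)~\cite{KSSZ,HattaYang,GuoJiLiu,GYZ}, and
three experiments now provide differential cross
sections~\cite{GlueX,Duran,CLAS12}.

The interpretation requires the two contributions to be told apart.
Syamtomov~\cite{S1} found that the unpolarized data do not achieve this.  A
scalar production term is correlated with $S$-wave rescattering in the
integrated cross section and is collinear with the $C$-GFF in the differential
one.  He concluded that the relative phase calls for both polarization data and
process-specific complex helicity amplitudes, and gave conditions under which
coupled channels alter it.  In subsequent work~\cite{S2} he fixed the
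photon--$J/\psi$ vertex to the holographic form of Ref.~\cite{HattaYang},
identified the spin channels to which the scalar does not contribute, and
derived bounds on the spin-density matrix.  Pentchev and Chudakov~\cite{PC}
separated form-factor combinations through the energy dependence at fixed $t$,
also for specified production amplitudes.

Here we ask whether the phase can be obtained when neither the vertex nor the
rescattering is known.  The answer depends on the definition of the scalar
part.  If it is the contribution of the scalar operators, no measurement
determines it.  If it is defined by $t$-channel spin, we show that its modulus
and phase relative to the spin-two amplitude follow from polarization data by
explicit formulas.  The main step is a decomposition of the twelve-dimensional
space of spin amplitudes into a nine-dimensional space, which contains every
local scalar and spin-two production amplitude, and the three-dimensional space
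of $S$-wave amplitudes.

The tools are established ones.  The decomposition of the EMT by $t$-channel
spin is due to Raman~\cite{Raman}, and its difference from the trace--traceless
decomposition is emphasized in Ref.~\cite{BRA}.  We also use the
Gottfried--Jackson analysis of exchange amplitudes~\cite{GJ} and the
polarization formalism of Refs.~\cite{SSW,PST}.  To our knowledge the removal
of rescattering and the inversion for an unknown vertex are new.

We proceed from the general production amplitude, through its separation in a
complete experiment, to measurements that need no recoil polarimetry.  The
results concern identifiability from exact data under the assumptions stated
below.  We perform no fit and make no projection of experimental precision.

\section{Scalar and spin-two production for arbitrary matching}
\label{sec:production}

Consider $\gamma(q,\epsilon)+N(p)\to J/\psi(p_\psi,e)+N(p')$ with a real
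photon, and let $\Delta=p'-p$, $P=(p+p')/2$, $t=\Delta^2$ and
$\tau=-t/4M^2$.  We write the physical amplitude as
\begin{equation}
 {\cal F}=\Omega(W,t)\,{\cal M}+{\cal R}.
\label{eq:F}
\end{equation}
Here $\Omega\ne0$ is an arbitrary complex factor common to all spin states.
The term ${\cal R}$ is an arbitrary parity-conserving amplitude with the final
pair in an orbital $S$ wave.  It can contain spin-dependent elastic
rescattering, resonances, and transitions from any number of open-charm or
$N\eta_c$ channels~\cite{Du,JPAC}.

The production amplitude has the operator form considered in Ref.~\cite{S1},
\begin{equation}
 {\cal M}=\sum_k C_{0,k}\langle{\cal O}_k\rangle
 +\sum_{f=q,g}C_{2,f}^{\alpha\beta}\langle\bar T_{f,\alpha\beta}\rangle .
\label{eq:matching}
\end{equation}
The ${\cal O}_k$ are scalar operators, among them the EMT trace $\Theta$, and
$\bar T_f$ are the symmetric traceless quark and gluon tensors.  We assume that
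the matching is local: the coefficients are Lorentz-covariant, gauge-invariant
and parity-conserving functions of $q$, $p_\psi$, $\epsilon$ and $e^*$, and do
not depend on $P$.  They are otherwise arbitrary and may be complex.

The division of Eq.~\eqref{eq:matching} into its two sums, ${\cal M}_0$ and
${\cal M}_2$, is not unique.  Conservation of the total EMT gives the familiar
relation
\begin{equation}
 \frac{\Delta^\alpha\Delta^\beta}{t}
 \langle\bar T_{q,\alpha\beta}+\bar T_{g,\alpha\beta}\rangle
 =-\frac14\langle\Theta\rangle .
\end{equation}
Let $E$ be the gauge-invariant scalar bilinear in $\epsilon$ and $e^*$, which
is $e_i^*\epsilon_i$ in the basis introduced below.  For any complex
$\lambda(t)$ the replacement
\begin{align}
 C_{2,f}^{\alpha\beta}&\to C_{2,f}^{\alpha\beta}
 +\lambda E\left(\frac{\Delta^\alpha\Delta^\beta}{t}
 -\frac{g^{\alpha\beta}}4\right),\notag\\
 C_{0,\Theta}&\to C_{0,\Theta}+\frac{\lambda E}{4}
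\label{eq:shift}
\end{align}
leaves every spin amplitude unchanged, at all energies and for any target.
Take a channel in which ${\cal M}$ and $E\langle\Theta\rangle$ are nonzero.
As $\lambda$ varies, ${\cal M}_2/{\cal M}_0={\cal M}/{\cal M}_0-1$ takes every
complex value except $-1$.  The operator-level phase is therefore not an
observable.  A matching calculation assigns it a value by adopting a convention
for $\lambda$.

To obtain an invariant definition, introduce orthonormal vectors
$(w,\hat x,\hat y,\hat z)$, with $w$ timelike, by
\begin{align}
 \hat z&=\frac{\Delta}{\sqrt{-t}},\qquad
 q=\frac{M_\psi^2-t}{2\sqrt{-t}}\,(w+\hat z),\notag\\
 v&\equiv\frac{P}{\sqrt{P^2}}=c\,w+s\,\hat x,\qquad c^2-s^2=1 .
\end{align}
The normal $\hat y$ points along $\bm q\times\bm p'$.  In terms of the skewness
$\xi=-q\cdot\Delta/(2q\cdot P)$,
\begin{equation}
 c=\frac1\xi\sqrt{\frac{\tau}{1+\tau}},\qquad
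 \xi=\frac{M_\psi^2-t}{2(W^2-M^2)-M_\psi^2+t}.
\label{eq:c}
\end{equation}
Thus $c$ is the continued $t$-channel scattering cosine, and it increases with
$W$ at fixed $t$.  We work throughout at noncollinear points, where $s>0$.

Nucleon spins are referred to the Breit frame, with axes
$\hat x'=sw+c\hat x$, $\hat y$ and $\hat z$.  As matrices in spin space,
\begin{align}
 \bar u'u&=2M\sqrt{1+\tau},\notag\\
 \bar u'\gamma^\alpha u&=2M(v^\alpha+\sqrt\tau\,\Sigma^\alpha),\quad
 \Sigma=i(\sigma_y\hat x'-\sigma_x\hat y).
\label{eq:bilinears}
\end{align}
Apart from multiples of $g^{\alpha\beta}\bar u'u$ and
$\Delta^\alpha\Delta^\beta\bar u'u$, the EMT matrix element is~\cite{Ji}
\[
 \bar u'\left[(A_f+B_f)\gamma^{(\alpha}P^{\beta)}
 -B_f\frac{P^\alpha P^\beta}{M}\right]u,
\]
where symmetrization includes a factor $1/2$.  Set $G_{Ef}=A_f-\tau B_f$,
$G_{Mf}=A_f+B_f$ and
$h^{\alpha\beta}=g^{\alpha\beta}+\hat z^\alpha\hat z^\beta$.  In units of
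$2M^2\sqrt{1+\tau}$, the matrix element is then the sum of
\begin{equation}
 {\cal T}_f^{\alpha\beta}
 =G_{Ef}\left(v^\alpha v^\beta-\tfrac13h^{\alpha\beta}\right)
 +\sqrt\tau\,G_{Mf}\,v^{(\alpha}\Sigma^{\beta)}
\label{eq:TT}
\end{equation}
and spin-independent multiples of $h^{\alpha\beta}$ and
$\hat z^\alpha\hat z^\beta$.  The tensor ${\cal T}_f$ is traceless and
orthogonal to $\Delta$, and carries $t$-channel spin two.  The remaining terms
carry spin zero.

The Lorentz transformations that fix $q$ and $p_\psi$ form the group $O(2)$
acting on $\hat x$ and $\hat y$.  By gauge invariance $\epsilon$ can be taken
in this plane.  The $J/\psi$ polarization has components $e_x$, $e_y$ and
$e_L$, the last along the photon direction in the $J/\psi$ rest frame.  The
products of $e^*$ and $\epsilon$ form four inequivalent irreducible
representations: the trace, the antisymmetric part, the vector
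$e_L^*\epsilon_i$, and the symmetric traceless part.  The five components of
${\cal T}_f$ form an invariant ${\cal T}_f^{ww}$, a vector ${\cal T}_f^{wi}$
and a traceless tensor.  All spin-zero terms are invariant.  Schur's lemma
therefore gives
\begin{align}
 {\cal M}={}&S\,e_i^*\epsilon_i+\sum_f\Big[
 \kappa_{0f}\,e_i^*\epsilon_i\,{\cal T}_f^{ww}
 +\kappa_{1f}\,e_L^*\epsilon_i\,{\cal T}_f^{wi}\notag\\
 &+\kappa_{2f}\,e_j^*\epsilon_i
 \left(2{\cal T}_f^{ij}-\delta^{ij}{\cal T}_f^{kk}\right)\Big],
\label{eq:schur}
\end{align}
with $i,j,k=x,y$.  By locality $S$ and $\kappa_{mf}$ depend on $t$ alone.  The
index $m$ counts the helicity change at the photon--$J/\psi$ vertex.

Let ${\cal M}_{ji}$ be the $2\times2$ nucleon-spin matrix for $J/\psi$
polarization $j$ and photon polarization $i$.  For this or any other amplitude
define
\begin{align}
 X_{0,2}&=\tfrac12({\cal M}_{xx}\pm{\cal M}_{yy}),& X_1&={\cal M}_{Lx},\notag\\
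 Y_{2,0}&=\tfrac12({\cal M}_{xy}\pm{\cal M}_{yx}),& Y_1&={\cal M}_{Ly}.
\end{align}
Reflection in the reaction plane restricts each $X_m$ to the span of
$1,\sigma_y$ and each $Y_m$ to that of $\sigma_x,\sigma_z$.  These are the
twelve independent amplitudes.  Inserting Eq.~\eqref{eq:TT} into
Eq.~\eqref{eq:schur} gives $Y_0=0$ and
\begin{align}
 X_0&=S+a_0\nu+2ib_0\,sc\,\sigma_y,\qquad \nu\equiv c^2-\tfrac13,\notag\\
 X_1&=a_1sc+ib_1(c^2+s^2)\sigma_y,\qquad Y_1=-ib_1c\,\sigma_x,\notag\\
 X_2&=a_2s^2+2ib_2\,sc\,\sigma_y,\qquad Y_2=-2ib_2s\,\sigma_x,
\label{eq:amplitudes}
\end{align}
where
\[
 a_m=\sum_f\kappa_{mf}G_{Ef},\qquad
 b_m=\frac{\sqrt\tau}{2}\sum_f\kappa_{mf}G_{Mf}.
\]

The unknown dynamics thus reduces to seven complex functions of $t$.  The
scalar operators and the $C$-GFFs enter only through $S$, so their
collinearity, found in Ref.~\cite{S1} for the large-$\xi$ amplitude, holds for
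every local matching.  The scalar--spin-two ratio and phase that are invariant
under Eq.~\eqref{eq:shift} are
\begin{equation}
 \eta(t)=\frac{S}{a_0},\qquad \phi=\arg\eta .
\end{equation}
We now show how they follow from data.

\section{Separation from polarized photoproduction data}
\label{sec:separation}

By a complete experiment we mean a measurement of the dilepton angular
distribution with arbitrary beam and target polarization and with the recoil
polarization analyzed.  The decay is insensitive to the vector polarization of
the $J/\psi$.  Nevertheless such an experiment fixes ${\cal F}$ up to one phase
at each kinematic point, provided that $J/\psi$ mesons polarized in and normal
to the reaction plane are both produced.  A proof is given in
Appendix~\ref{app:reconstruction}.

\subsection{Removal of $S$-wave rescattering}

Write $\ip{A}{B}=\tfrac12\mathrm{tr}(A^\dagger B)$ and define three linear
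functions of an amplitude,
\begin{align}
 n_1&=\ip{i\sigma_z}{Y_1},\qquad n_2=2\ip{i\sigma_z}{Y_2},\notag\\
 n_3&=2\ip{i\sigma_y}{X_2}+2c\ip{i\sigma_x}{Y_2}.
\label{eq:null}
\end{align}
Let ${\cal V}$ be the nine-dimensional space on which they vanish.  By
Eq.~\eqref{eq:amplitudes}, ${\cal M}\in{\cal V}$.

The space ${\cal V}$ also accommodates several extensions of
Eq.~\eqref{eq:matching}.  Since $X_0$ is unrestricted, it contains the
helicity-conserving amplitude built from generalized parton distributions, with
all moments and absorptive parts retained.  It contains the vector-current
amplitude used in Ref.~\cite{S2}, which has $X_2=Y_2=0$ and
$Y_1\propto\bar u'\gamma^yu\propto\sigma_x$.  Finally, it contains the
contributions of local pseudoscalar and axial-vector operators.  By the $O(2)$
argument these enter either $Y_0$ or the structure
$e_L^*(\epsilon_xJ_5^y-\epsilon_yJ_5^x)$, in which $J_5^x\propto\sigma_x$ and
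$J_5^y\propto\sigma_y$.  They change neither $n_{1,2,3}$ nor $X_0$.

An $S$-wave amplitude is independent of the final direction when expressed in
canonical center-of-mass spin states.  With $\hat K$ the photon direction,
rotations and parity allow three terms,
\begin{align}
 {\cal R}={}&\alpha_1\,\bm e^*\!\cdot\bm\epsilon
 +i\alpha_2\,(\bm\sigma\cdot\hat K)\,\hat K\cdot(\bm e^*\times\bm\epsilon)
 \notag\\
 &+i\alpha_3\,(\bm e^*\!\cdot\hat K)\,
 \bm\sigma\cdot(\hat K\times\bm\epsilon).
\label{eq:R}
\end{align}
They are equivalent to one $J^P=\tfrac12^-$ and two $\tfrac32^-$ multipoles.
We denote their span by ${\cal W}$.

Passing to the basis of Sec.~\ref{sec:production} rotates the three spins about
$\hat y$.  Let $\theta\in(0,\pi)$ be the center-of-mass production angle and
$y_\psi>0$ the $J/\psi$ rapidity.  Let $\mu$ and $\mu'$ be the values of
$|\bm p|/(p^0+M)$ for the initial and final nucleon, so that $0<\mu'<\mu<1$.
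Appendix~\ref{app:rotation} shows that the rotations are described by
\begin{align}
 \tan\frac\gamma2&=\frac{\mu\mu'\sin\theta}{1-\mu\mu'\cos\theta},\qquad
 \tan\beta=\frac{\mu'\sin\theta}{\mu-\mu'\cos\theta},\notag\\
 \tan\frac{\theta+\chi}{2}&=e^{y_\psi}\tan\frac\theta2,
\label{eq:angles}
\end{align}
with
\begin{equation}
 0<\gamma<\pi,\qquad 0<\beta<\frac\pi2,\qquad 0<\chi<\pi .
\label{eq:ranges}
\end{equation}
With $d=1-\cos\chi$, the functions in Eq.~\eqref{eq:null} take the following
values on ${\cal R}$:
\begin{align}
 n_1={}&\alpha_2\sin\chi\cos\beta-\alpha_3\cos\chi\sin\beta,\notag\\
 n_2={}&-\alpha_2d\cos\beta+\alpha_3\sin\chi\sin\beta,\notag\\
 n_3={}&-\alpha_1d\sin\frac\gamma2+\alpha_2\,c\,d\sin\beta\notag\\
 &+\alpha_3\sin\chi\left(c\cos\beta-\cos\frac\gamma2\right).
\label{eq:nR}
\end{align}
The first two equations give
\begin{equation}
 \alpha_2=\frac{n_1\sin\chi+n_2\cos\chi}{d\cos\beta},\quad
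 \alpha_3=\frac{n_1d+n_2\sin\chi}{d\sin\beta},
\label{eq:alpha}
\end{equation}
and the third gives $\alpha_1$ after division by $d\sin(\gamma/2)$.  By
Eq.~\eqref{eq:ranges} none of the denominators vanishes.  Hence
${\cal V}\cap{\cal W}=\{0\}$, and counting dimensions yields
\begin{equation}
 \boxed{\mathbb C^{12}={\cal V}\oplus{\cal W}}
\label{eq:directsum}
\end{equation}
at every noncollinear point of the physical region.

Since $n_k({\cal F})=n_k({\cal R})$, applying Eqs.~\eqref{eq:nR}
and~\eqref{eq:alpha} to the measured amplitude returns ${\cal R}$ and
$\Omega{\cal M}={\cal F}-{\cal R}$ separately, up to their common unobservable
phase.  The allocation of strength between production and $S$-wave rescattering
is therefore fixed without a $K$ matrix or knowledge of the coupled channels.

If only the operators of Eq.~\eqref{eq:matching} contribute, the subtracted
amplitude must also satisfy
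\begin{equation}
 Y_0=0,\quad
 c\ip{i\sigma_y}{X_1}+(c^2+s^2)\ip{i\sigma_x}{Y_1}=0 .
\label{eq:tests}
\end{equation}
These are three complex tests of the assumptions at each point.

The pointwise subtraction cannot be extended to unrestricted $P$ waves.  The
center-of-mass structure $(\bm e^*\!\cdot\bm\epsilon)\,\bar u'u$ contains only
$S$ and $P$ waves.  At any given point it has the form of
Eq.~\eqref{eq:amplitudes} with $b_m=0$, and so cannot be distinguished there
from production.

\subsection{Two-energy scalar--spin-two identifiability}

From the subtracted amplitude form the ratio
\begin{equation}
 \varrho=2sc\,\frac{\ip{1}{X_0}}{\ip{i\sigma_y}{X_0}}
 =\frac{S}{b_0}+\frac{a_0}{b_0}\,\nu .
\label{eq:rho}
\end{equation}
The factor $\Omega$, the overall phase and the experimental normalization all
cancel.  At fixed $t$, $\varrho$ is a linear function of the known variable
$\nu$.  For $a_0b_0\ne0$, its values at any two distinct energies give
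\begin{equation}
 \boxed{\eta=\frac{\varrho_1\nu_2-\varrho_2\nu_1}{\varrho_2-\varrho_1}} .
\label{eq:main}
\end{equation}

Equations~\eqref{eq:directsum} and~\eqref{eq:main} are the main result.  They
determine the modulus and the signed phase of $\eta$ without a discrete
ambiguity.  They hold for arbitrary complex local matching, arbitrary quark and
gluon form factors, and unrelated values of $\Omega$ and $\alpha_k$ at the two
energies.  They remain valid when pseudoscalar and axial-vector operators are
added.  A third energy tests the linearity of Eq.~\eqref{eq:rho}.  One energy
is not enough unless $a_0$ and $b_0$ are related, because
$(S,a_0)\to(S+\lambda\nu,a_0-\lambda)$ leaves the amplitude at that energy
unchanged.

A finite number of higher moments can be included in the helicity-conserving
amplitude.  For even $t$-channel spins up to $2N$ one has
$X_0=f(c^2)+2isc\,g(c^2)\sigma_y$, where $f$ and $g$ are polynomials of degree
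at most $N$ and $N-1$.  Suppose that two such pairs give the same
$\varrho=f/g$ at $2N$ energies.  Then $f\tilde g-\tilde fg$ has degree at most
$2N-1$ and $2N$ zeros, so it vanishes.  If $f$ has degree $N$ and no zero in
common with $g$, the two pairs are proportional.  Data at $2N$ energies thus fix
the ratio of the $P_0(c)$ and $P_2(c)$ coefficients of $f$, and hence $\eta$.

The finite-spin expansion itself has been questioned at the charm
mass~\cite{MTW,Blask}.  For an unrestricted helicity-conserving tower,
Eq.~\eqref{eq:directsum} and the measurement of $\varrho$ remain valid, but we
make no claim to extract $\eta$.

\subsection{Invariant content of the large-$\xi$ solutions}

With the light-cone vector along $q$, the amplitude of
Refs.~\cite{GuoJiLiu,GYZ} is proportional to $e_i^*\epsilon_i\,G$.  In terms of
the Compton form factors ${\cal H}$ and ${\cal E}$, Eq.~\eqref{eq:bilinears}
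gives
\begin{align}
 G&=\bar u'\left[({\cal H}+{\cal E})\frac{\gamma\cdot q}{2P\cdot q}
 -\frac{{\cal E}}{2M}\right]u\notag\\
 &=\frac{{\cal H}-\tau{\cal E}
 +i\sqrt\tau\,(s/c)({\cal H}+{\cal E})\sigma_y}{\sqrt{1+\tau}} .
\end{align}
Reference~\cite{S1} sets ${\cal H}+{\cal E}={\cal H}_A\propto\xi^{-2}$ and
${\cal E}=-({\cal C}_{\rm eff}+{\cal S})$.  Here ${\cal C}_{\rm eff}$ contains
the $C$-GFFs, and the added scalar ${\cal S}$ is independent of $\xi$ in the
reference fit.  Comparison with Eqs.~\eqref{eq:c} and~\eqref{eq:amplitudes}
gives
\begin{equation}
 \eta=\frac13+\frac{\tau\,({\cal C}_{\rm eff}+{\cal S})}{\xi^2{\cal H}_A}.
\label{eq:etaGPD}
\end{equation}
For real GFF terms, $\im\eta$ is proportional to $\im{\cal S}$, whose sign the
unpolarized data leave open.

The two nearly degenerate solutions of Ref.~\cite{S1} have ${\cal S}=1.9221$
and $-0.8450$ at $t=-3.29~\GeV^2$ and $\xi=0.5684$.  For the pair
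\[
 \left(\frac{(1-\xi^2){\cal H}_A+{\cal C}_{\rm eff}}{{\cal S}},\
 \frac{{\cal C}_{\rm eff}}{{\cal S}}\right)
\]
that paper quotes $(-0.834,-0.976)$ and $(-1.378,-1.048)$.  These values imply
\[
 \begin{array}{c|ccc}
 {\cal S}&(1-\xi^2){\cal H}_A&{\cal C}_{\rm eff}+{\cal S}&\eta\\ \hline
 \phantom{-}1.9221&0.273&0.046&0.66\\
 -0.8450&0.279&0.041&0.62
 \end{array}
\]
to the accuracy of the quoted digits, with no fit uncertainty attached.

At this point the two solutions therefore describe almost the same spin
amplitude.  The contrast $(1-\xi^2){\cal H}_A/{\cal S}$, suggested in
Ref.~\cite{S1} as a possible polarization discriminator, changes sign only
through its denominator.  That sign is not measurable, since ${\cal S}$ can be
varied at fixed ${\cal C}_{\rm eff}+{\cal S}$.  The invariant ratio differs by
less than ten percent between the solutions.

\section{Phase information without recoil polarization}
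\label{sec:reduced}

Fewer observables suffice under stronger assumptions.  In this section we take
${\cal R}=0$, keep only the operators of Eq.~\eqref{eq:matching}, and absorb
$\Omega$ into the coefficients.  We also assume $a_0\ne0$ and
\begin{equation}
 b_m=r\,a_m,\qquad r=\frac{\sqrt\tau\,G_M}{2G_E}\ne0,
\label{eq:r}
\end{equation}
with one real $r$.  Such a relation holds if only the gluon tensor couples, or
if $B_q/A_q=B_g/A_g$.  The fits of Refs.~\cite{GYZ,S1} set $B_f=0$, which gives
$r=\sqrt\tau/2$.  The four coefficients $S$ and $a_m$ remain arbitrary complex
numbers.

For an unpolarized target, the decay distribution with a polarized beam
measures~\cite{SSW}
\begin{equation}
 D^{ii'}_{jj'}=\tfrac12\left[\ip{{\cal M}_{ji}}{{\cal M}_{j'i'}}
 +\ip{{\cal M}_{j'i}}{{\cal M}_{ji'}}\right].
\label{eq:D}
\end{equation}
These are the Gottfried--Jackson spin-density matrix elements in a Cartesian
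basis, before normalization.  Linear polarization gives their real parts, and
circular polarization gives their imaginary parts.  The unpolarized intensity
is $I=\sum_{ij}D^{ii}_{jj}$.  Its helicity-conserving part is also measurable,
\begin{align}
 I_0&\equiv2\ip{X_0}{X_0}\notag\\
 &=\tfrac12(D^{xx}_{xx}+D^{yy}_{yy})+2\,\re D^{xy}_{xy}-D^{yy}_{xx}.
\end{align}

Consider first a target polarized along $\hat y$ and an unpolarized beam.  The
asymmetry obeys $IA_N=\sum_{ij}\ip{{\cal M}_{ji}}{{\cal M}_{ji}\sigma_y}$.  A
matrix $f+ig\sigma_y$ contributes $2\,\im(fg^*)$ to this sum, and a multiple of
$\sigma_x$ contributes nothing.  The $X_0$--$X_2$ cross terms cancel between
${\cal M}_{xx}$ and ${\cal M}_{yy}$.  By Eq.~\eqref{eq:r}, $X_1$ and $X_2$ do
not contribute by themselves.  Only $X_0$ remains, and
\begin{equation}
 \boxed{IA_N=8\,r\,sc\;\im(Sa_0^*)} .
\label{eq:AN}
\end{equation}

For the leading-twist amplitude this is the known ${\cal H}$--${\cal E}$
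interference~\cite{KKMZ}.  Equation~\eqref{eq:AN} shows that arbitrary complex
helicity-changing couplings add nothing to it.  The longitudinal--transverse
response of Ref.~\cite{S1} contains matching-dependent diagonal and
real-interference terms, which are absent here.  The sign of $\sin\phi$ is that
of $rA_N$.  Moreover, $I\ge I_0\ge8r^2s^2c^2|a_0|^2$ gives
\begin{equation}
 |\im\eta|\ge|r|\,sc\,|A_N| .
\end{equation}

If $A_N\ne0$, Eq.~\eqref{eq:AN} can be rearranged as
\begin{align}
 \frac{4rsc\,I_0}{IA_N}=\frac{1}{\im\eta}\Big[&(1+4r^2)c^4
 +\left|\eta-\tfrac13\right|^2\notag\\
 &+\left(2\,\re\eta-\tfrac23-4r^2\right)c^2\Big].
\label{eq:scan}
\end{align}
For known $r$, three energies at fixed $t$ determine this quadratic in $c^2$.
Its leading coefficient gives $\im\eta$, the next gives $\re\eta$, and the
constant term is a test.  This method also covers the leading-twist limit
$a_1=a_2=0$, in which $I_0=I$ and only $A_N$ has to be measured.

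When $a_1a_2\ne0$, target polarization, the energy scan and prior knowledge of
$r$ can all be dispensed with.  Choose the overall phase so that $a_1>0$.
Equations~\eqref{eq:amplitudes} and~\eqref{eq:D} give
\begin{align}
 \frac{D^{xx}_{LL}}{D^{yy}_{LL}}
 &=\frac{s^2}{r^2}+\frac{(c^2+s^2)^2}{c^2},\label{eq:rmeasure}\\
 D^{yy}_{LL}&=r^2c^2a_1^2,\qquad D^{yy}_{xx}=4r^2s^2|a_2|^2,\notag\\
 D^{yy}_{xL}&=2r^2sc\,a_1\,\re a_2 .\label{eq:flips}
\end{align}
Dropping the first term on the right of Eq.~\eqref{eq:rmeasure} gives the lower
bound obtained in Ref.~\cite{S2} for the holographic vertex, where the
sensitivity of this ratio to $B_g/A_g$ was also noted.  The vertex cancels, so
both hold for any matching subject to Eq.~\eqref{eq:r}.  The four relations fix
$r^2$, $a_1$ and $a_2$, apart from the sign of $\im a_2$.

The two helicity-changing amplitudes now serve as references.  Write
${\cal M}_{yy}=z_1+irz_2\sigma_y$ and $p_m=\ip{X_m}{{\cal M}_{yy}}/a_m^*$, so
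that
\begin{align*}
 p_1&=sc\,z_1+r^2(c^2+s^2)z_2,\\
 p_2&=s^2z_1+2r^2sc\,z_2 .
\end{align*}
Using ${\cal M}_{xx}={\cal M}_{yy}+2X_2$ in Eq.~\eqref{eq:D}, one finds
\begin{align}
 p_1&=\frac{2D^{xy}_{Ly}}{a_1}-2r^2sc\,a_2^*,\notag\\
 p_2&=\frac{2D^{xy}_{xy}-D^{yy}_{yy}-D^{yy}_{xx}}{2a_2^*}.
\label{eq:p}
\end{align}
The linear system for $z_1,z_2$ has determinant $r^2s^2\ne0$.  Solving it and
using ${\cal M}_{yy}=X_0-X_2$ gives
\begin{align}
 z_1&=\frac{2sc\,p_1-(c^2+s^2)p_2}{s^2},&
 z_2&=\frac{c\,p_2-s\,p_1}{r^2s},\notag\\
 a_0&=a_2+\frac{z_2}{2sc},& S&=z_1+a_2s^2-a_0\nu .
\label{eq:single}
\end{align}
There are thus at most two values of $\eta$, one for each sign of $\im a_2$.

The remaining condition $D^{yy}_{yy}=|z_1|^2+r^2|z_2|^2$ generically selects
between them.  Its violation by the false candidate is a rational function of
the real and imaginary parts of the true parameters.  It is enough to show that
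this function is not identically zero.  Take $a_0=a_2$ and $S=-2a_2/3$ with
$\im a_2\ne0$, so that ${\cal M}_{yy}=0$.  The false candidate then has
$p_1=2r^2sc\,(a_2^*-a_2)\ne0$.  It predicts $D^{yy}_{yy}>0$ and is excluded.
The solution is therefore unique outside a set of measure zero.

This inversion uses a single kinematic point.  It remains valid if $S$ and
$a_m$ depend arbitrarily on $W$.  Circular polarization is indispensable for
it, because conjugating $S$ and all $a_m$ preserves every $\re D$ and reverses
$\phi$.  The condition $a_1a_2\ne0$ is met by the holographic vertex of
Ref.~\cite{S2}.  It fails at leading twist, where Eq.~\eqref{eq:scan} applies
instead.

\section{Conclusions}

The scalar--spin-two phase in near-threshold $J/\psi$ photoproduction has an
observable and an unobservable version.  The phase between trace and traceless
operator contributions can be changed without changing any amplitude.  The
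phase between $t$-channel spin zero and spin two is invariant, and its
determination does not require process-specific helicity amplitudes.

For local production with arbitrary $S$-wave rescattering, a complete
experiment separates the two mechanisms at every noncollinear point.  Two
energies at one $t$ then determine the complex ratio $\eta$ through
Eq.~\eqref{eq:main}.  In this generality the number of energies cannot be
reduced, and the pointwise subtraction cannot be extended to $P$ waves.  With
only a common rescattering factor and one ratio $G_M/G_E$, recoil polarization
is unnecessary.  The target asymmetry then isolates the imaginary interference,
and for $a_1a_2\ne0$ the spin-density matrix elements at one energy generically
determine $\eta$.

These statements do not imply that the measurements are easy.  At the reference
point of Ref.~\cite{S1}, Eq.~\eqref{eq:angles} gives $\chi\simeq12^\circ$,
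$\gamma\simeq23^\circ$ and $\beta\simeq27^\circ$.  The coefficient of
$\alpha_1$ in Eq.~\eqref{eq:nR} then has magnitude about $0.005$.  If
Eq.~\eqref{eq:tests} is imposed instead of tested, $\alpha_1$ enters its second
relation with coefficient $c\sin\chi\sin(\gamma/2)\simeq0.05$.  Both vanish at
threshold, so the general subtraction demands high precision.  The target
asymmetry is more accessible.  At the same point, with $a_1=a_2=0$, $B_f=0$ and
$|\eta|=0.64$, Eq.~\eqref{eq:AN} gives $A_N\simeq0.27\,\phi$ for small $\phi$.
Converting a measured $\eta$ into a trace-anomaly or $C$ form factor still
requires a matching calculation, which $\eta$ can then be used to test.

\section*{Data availability}
No data were generated or fitted.  The illustrative numbers follow by direct
substitution of values published in Ref.~\cite{S1}.

\appendix
\section{Spin-rotation details}
\label{app:rotation}

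Use center-of-mass axes $(\hat X,\hat y,\hat K)$, in which the nucleon
directions are $\hat p=-\hat K$ and
$\hat p'=\sin\theta\,\hat X-\cos\theta\,\hat K$.  The photon polarizations
$\hat X$ and $\hat x$ differ by a multiple of $q$ and are gauge equivalent.

The canonical spinors have lower components $\mu\,\bm\sigma\cdot\hat p$ and
$\mu'\bm\sigma\cdot\hat p'$ relative to the upper ones.  Up to a common
positive factor,
\begin{align}
 \bar u'u&=1-\mu\mu'\cos\theta-i\mu\mu'\sin\theta\,\sigma_y,\notag\\
 \bar u'\gamma^yu&=i\left[\mu'\sin\theta\,\sigma_K
 -(\mu-\mu'\cos\theta)\sigma_X\right].
\label{eq:cm}
\end{align}
The transformation to the Breit frame leaves $\hat y$ fixed.  Both Wigner
rotations are therefore about $\hat y$, and a spin matrix transforms as
$O\to e^{i\omega'\sigma_y/2}Oe^{-i\omega\sigma_y/2}$.  With
$\gamma=\omega'-\omega$ and $\beta=(\omega'+\omega)/2$,
\begin{align*}
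 1&\to U=e^{i\gamma\sigma_y/2},\qquad \sigma_y\to U\sigma_y,\\
 \sigma_K&\to\sigma_a=\cos\beta\,\sigma_z-\sin\beta\,\sigma_x,\\
 \sigma_X&\to\sigma_b=\sin\beta\,\sigma_z+\cos\beta\,\sigma_x .
\end{align*}
By Eq.~\eqref{eq:bilinears}, the two matrices in Eq.~\eqref{eq:cm} must become
positive multiples of $1$ and $-i\sigma_x$.  Hence, with positive constants of
proportionality,
\begin{align*}
 \left(\cos\tfrac\gamma2,\sin\tfrac\gamma2\right)
 &\propto(1-\mu\mu'\cos\theta,\ \mu\mu'\sin\theta),\\
 (\cos\beta,\sin\beta)&\propto(\mu-\mu'\cos\theta,\ \mu'\sin\theta).
\end{align*}
All four entries on the right are positive, since $0<\mu'<\mu<1$.

Under the boost to the $J/\psi$ rest frame, aberration increases the angle
between the photon and the boost axis from $\theta$ to $\theta+\chi<\pi$, as
given in Eq.~\eqref{eq:angles}.  Thus
\[
 \hat L=\sin\chi\,\hat X+\cos\chi\,\hat K,\qquad
 \hat x=\cos\chi\,\hat X-\sin\chi\,\hat K .
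\]
This establishes Eqs.~\eqref{eq:angles} and~\eqref{eq:ranges}.
Equation~\eqref{eq:R} becomes
\begin{align}
 {\cal R}_{xx}&=U(\alpha_1\cos\chi-i\alpha_3\sin\chi\,\sigma_y),\notag\\
 {\cal R}_{Lx}&=U(\alpha_1\sin\chi+i\alpha_3\cos\chi\,\sigma_y),\notag\\
 {\cal R}_{yy}&=\alpha_1U,\qquad {\cal R}_{yx}=-i\alpha_2\sigma_a,\notag\\
 {\cal R}_{xy}&=i(\alpha_2\cos\chi\,\sigma_a+\alpha_3\sin\chi\,\sigma_b),
 \notag\\
 {\cal R}_{Ly}&=i(\alpha_2\sin\chi\,\sigma_a-\alpha_3\cos\chi\,\sigma_b).
\end{align}
In particular,
\begin{align*}
 2X_2&=-U(\alpha_1d+i\alpha_3\sin\chi\,\sigma_y),\\
 2Y_2&=i(-\alpha_2d\,\sigma_a+\alpha_3\sin\chi\,\sigma_b).
\end{align*}
Taking the traces in Eq.~\eqref{eq:null} gives Eq.~\eqref{eq:nR}.  The term to
be subtracted from the measured $X_0$ before forming Eq.~\eqref{eq:rho} is
\[
 \tfrac12U\left[\alpha_1(1+\cos\chi)-i\alpha_3\sin\chi\,\sigma_y\right].
\]

\section{Amplitude-reconstruction details}
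\label{app:reconstruction}

For each $J/\psi$ polarization $j=x,y,L$, regard ${\cal F}_j$ as a vector in
the eight-dimensional space of photon, target and recoil spins.  For a real
vector $\bm n$ let ${\cal F}(\bm n)=\sum_jn_j{\cal F}_j$.  Neglecting the
lepton mass, the decay weight for lepton direction $\bm n$ is
$\delta_{jj'}-n_jn_{j'}$.  Products of single-particle density matrices span
all Hermitian matrices.  A complete experiment therefore measures
\[
 \sum_j{\cal F}_j{\cal F}_j^\dagger-{\cal F}(\bm n){\cal F}(\bm n)^\dagger .
\]
The angular average of this expression is two thirds of its first term.  The
second term is consequently known for every $\bm n$.  Any other amplitude with
the same observables obeys
${\cal F}'(\bm n)=e^{i\vartheta(\bm n)}{\cal F}(\bm n)$.

Suppose that ${\cal F}(\bm n_1)$ and ${\cal F}(\bm n_2)$ are linearly
independent.  Applying the last relation to $\bm n_1+\bm n_2$ and using
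linearity gives $\vartheta(\bm n_1)=\vartheta(\bm n_2)$.  Such a pair exists if
${\cal F}_y\ne0$ and $({\cal F}_x,{\cal F}_L)\ne0$, because reflection symmetry
makes ${\cal F}_y$ orthogonal to ${\cal F}_x$ and ${\cal F}_L$.  Every nonzero
${\cal F}(\bm n)$ is independent of at least one member of the pair.  Hence
$\vartheta$ is constant, and ${\cal F}$ is determined up to a single phase.

\begin{thebibliography}{99}

\bibitem{Peskin} M.~E. Peskin, Nucl. Phys. B \textbf{156}, 365 (1979).

\bibitem{LMS} M.~Luke, A.~V. Manohar, and M.~J. Savage,
Phys. Lett. B \textbf{288}, 355 (1992).

\bibitem{KSSZ} D.~Kharzeev, H.~Satz, A.~Syamtomov, and G.~Zinovjev,
Eur. Phys. J. C \textbf{9}, 459 (1999).

\bibitem{HattaYang} Y.~Hatta and D.-L. Yang,
Phys. Rev. D \textbf{98}, 074003 (2018).

\bibitem{GuoJiLiu} Y.~Guo, X.~Ji, and Y.~Liu,
Phys. Rev. D \textbf{103}, 096010 (2021).

\bibitem{GYZ} Y.~Guo, F.~Yuan, and W.~Zhao, arXiv:2501.10532.

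\bibitem{GlueX} S.~Adhikari \textit{et al.} (GlueX),
Phys. Rev. C \textbf{108}, 025201 (2023).

\bibitem{Duran} B.~Duran \textit{et al.}, Nature \textbf{615}, 813 (2023).

\bibitem{CLAS12} P.~Chatagnon \textit{et al.} (CLAS),
Phys. Rev. C \textbf{113}, 065203 (2026).

\bibitem{S1} A.~I. Syamtomov, \textit{From cross-section degeneracies to
phase-sensitive observables in near-threshold $J/\psi$ production},
arXiv:2609.14027.

\bibitem{S2} A.~I. Syamtomov, \textit{Polarization probes of gluon
gravitational form factors in near-threshold $J/\psi$ photoproduction within
holographic QCD}, arXiv:2609.33908.

\bibitem{PC} L.~Pentchev and E.~Chudakov, arXiv:2404.18776.

\bibitem{Raman} K.~Raman, Phys. Rev. D \textbf{4}, 476 (1971).

\bibitem{BRA} W.~Broniowski and E.~Ruiz Arriola,
Phys. Rev. D \textbf{112}, 054028 (2025).

\bibitem{GJ} K.~Gottfried and J.~D. Jackson,
Nuovo Cimento \textbf{33}, 309 (1964).

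\bibitem{SSW} K.~Schilling, P.~Seyboth, and G.~Wolf,
Nucl. Phys. B \textbf{15}, 397 (1970).

\bibitem{PST} M.~Pichowsky, \c{C}.~\c{S}avkl{\i}, and F.~Tabakin,
Phys. Rev. C \textbf{53}, 593 (1996).

\bibitem{Du} M.-L. Du \textit{et al.},
Eur. Phys. J. C \textbf{80}, 1053 (2020).

\bibitem{JPAC} D.~Winney \textit{et al.} (JPAC),
Phys. Rev. D \textbf{108}, 054018 (2023).

\bibitem{Ji} X.~Ji, Phys. Rev. Lett. \textbf{78}, 610 (1997).

\bibitem{MTW} K.~A. Mamo, K.~Tezgin, and C.~Weiss, arXiv:2607.25099.

\bibitem{Blask} S.~K. Blask, S.~Fleming, T.~Mehen, J.~Roy, I.~W. Stewart, and
F.~Zhao, arXiv:2506.18905.

\bibitem{KKMZ} J.~Koempel, P.~Kroll, A.~Metz, and J.~Zhou,
Phys. Rev. D \textbf{85}, 051502 (2012).

\end{thebibliography}

\end{document}
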